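# Limit cycles and their mirror images: a short proof of the García-Saldaña–Gasull–Giacomini theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Saldaña, Gasull and Giacomini introduced an explicit function $N$ that vanishes at every periodic orbit of a star-like reversible center that survives a perturbation. We prove their theorem by subtracting from a perturbed orbit its own mirror image. The difference satisfies a scalar linear equation exactly, and one integration gives the result. The only fact about differential equations that we use is continuous dependence of solutions. The same identity shows that simple zeros of $N$ produce limit cycles. Reflection also gives a short proof of their algebraicity theorem, without the star-like hypothesis.

## 1. Introduction

### The theorem

Let $A,B,C,D$ be real polynomials, and consider

$$
\dot x=A(x^2,y)+\varepsilon C(x,y),\qquad \dot y=xB(x^2,y)+\varepsilon D(x,y). \tag{1}
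$$

Throughout, $u=\sin\theta$, $v=\cos\theta$, $x=rv$ and $y=ru$. Since $v^2=1-u^2$, we may regard $A$ and $B$ as polynomials in $(r,u)$. Likewise

$$C=C_0+vC_1,\qquad D=D_0+vD_1,$$

where $C_i,D_i$ are polynomials in $(r,u)$. A subscript $r$ denotes a partial derivative. Define the following functions of $(r,u)$:

$$
\begin{aligned}
\Delta&=v^2rB-uA=(x^2B-yA)/r,\\
S&=v^2r^2\,(A_rB-AB_r+2uv^2B^2)-4u^2v^2rAB-u(1-2u^2)A^2,\\
L&=\frac{S}{v^2\Delta^2},\qquad\qquad M=\frac{r\,(v^2rBC_1-AD_0)}{v^2\Delta^2}.
\end{aligned}
$$

Let $r=f_\rho(u)$ be the solution of

$$
\frac{dr}{du}=\frac{r(A+urB)}{\Delta},\qquad r(0)=\rho. \tag{2}
$$

Call $\rho>0$ *admissible* if $r=f_\rho(\sin\theta)$ is a periodic orbit of (1) with $\varepsilon=0$, and $\Delta\ne0$ on it. The condition $\Delta\neq0$ is the standing star-like hypothesis of [1]. For admissible $\rho$, let $L_\rho(u)$ and $M_\rho(u)$ be the values of $L$ and $M$ at $(f_\rho(u),u)$, and put

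$$
N(\rho)=\int_{-1}^1M_\rho(u)\exp\Big(-\int_0^uL_\rho(s)\,ds\Big)\,du .
$$

This is exactly the function $N$ of [1]. There one substitutes $r=f+vg$ and evaluates the resulting coefficients at $g=0$. Since $A(f+vg,u)=A(f,u)+vgA_r(f,u)+O(g^2)$, the coefficients called $A_{0,0}$ and $A_{1,0}$ there are our $A$ and $A_r$. The same holds for $B$.

**Theorem 1.** *Let $\rho_0$ be admissible, and let $\varepsilon_n\to0$ with $\varepsilon_n\neq0$. Suppose that for $\varepsilon=\varepsilon_n$ system (1) has an orbit $r=r_n(\theta)$, where $r_n$ is $2\pi$-periodic and $r_n(0)\to\rho_0$. Then $N(\rho_0)=0$.*

This contains the main result of [1], Theorem 1.3, which assumes a continuous family of limit cycles. All numbering refers to the arXiv version of [1].

### Previous proofs

The proof in [1] has four stages.

1. A periodic solution is written as $f(\sin\theta)+g(\sin\theta)\cos\theta$. Smoothness of $f$ and $g$ at $\pm1$ is proved using Chebyshev series, Markov's inequality and the decay of Fourier coefficients.
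2. A coupled nonlinear system for $f$ and $g$ is derived.
3. The cycles and the system are expanded in powers of $\varepsilon$. A long computation gives an equation $Q'=L_\rho Q+M_\rho$.
4. This equation is singular at $u=\pm1$, and regularity of $Q$ at both points gives $N=0$.

I know of no other proof in the literature. One could also start from the classical Poincaré–Andronov–Melnikov theory [2, 3]. That route constructs the return map on a period annulus and differentiates it in $\varepsilon$ by solving the variational equation. The result is a time integral weighted by $\exp(-\int\operatorname{div})$, which would still have to be transformed into $N$.

### What is new

The contribution is the proof in Section 2. It needs no decomposition theorem, no auxiliary system and no analysis of a singular equation. Unlike both routes above, it never expands a solution in $\varepsilon$ or differentiates one with respect to a parameter. It does not even use that the nearby unperturbed orbits are closed. No result of [1] or of Melnikov theory is assumed, and all the algebra is displayed.

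The later sections are not needed for Theorem 1. Section 3 shows that simple zeros of $N$ give limit cycles, which answers a question raised after Theorem 1.3 in [1]. Sections 4 and 5 give short proofs of the other theorems of [1].

The use of mirror images goes back to Poincaré's symmetry criterion for centers, and it underlies Mironenko's reflecting function [4]. Writing a linear equation for the difference of two solutions is the familiar device of Hadamard's lemma. In the notation of [1], our difference $w$ equals $2g\cos\theta$. The singularities in [1] come from dividing by $\cos\theta$, and we avoid them by working with $w$ itself.

## 2. Proof of Theorem 1

### Step 1. Polar coordinates

In polar coordinates, (1) reads

$$
\frac{dr}{d\theta}
=r\,\frac{v(A+urB)+\varepsilon(vC+uD)}{\Delta+\varepsilon(vD-uC)}
=F(\theta,r)+\varepsilon G(\theta,r,\varepsilon), \tag{3}
$$

where

$$
F=\frac{vr(A+urB)}{\Delta},\qquad
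G=\frac{r\,(vrBC-AD)}{\Delta\,\big(\Delta+\varepsilon(vD-uC)\big)} .
$$

The formula for $G$ follows from the identity

$$(vC+uD)\Delta-v(A+urB)(vD-uC)=vrBC-AD.$$

The reflection $\theta\mapsto\pi-\theta$ fixes $u$ and changes the sign of $v$. Hence

$$
F(\pi-\theta,r)=-F(\theta,r). \tag{4}
$$

Choose $\delta>0$ so that, for $|\varepsilon|<\delta$, neither $r$ nor the denominators vanish on the tube $|r-f_{\rho_0}(\sin\theta)|<\delta$. This tube is invariant under the reflection. For $(\rho,\varepsilon)$ near $(\rho_0,0)$, the solution $r(\theta)$ of (3) with $r(0)=\rho$ exists on $[-\pi/2,3\pi/2]$ and stays in the tube. It depends continuously on $(\rho,\varepsilon)$, uniformly in $\theta$.

### Step 2. Subtract the mirror image

For $|\theta|\le\pi/2$, put $\bar r(\theta)=r(\pi-\theta)$ and $w=r-\bar r$. By (3) and (4),

$$\bar r'=F(\theta,\bar r)-\varepsilon G(\pi-\theta,\bar r,\varepsilon).$$

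Subtracting this from (3) gives the exact equation

$$
w'=aw+\varepsilon b, \tag{5}
$$

where

$$
a(\theta)=\int_0^1F_r(\theta,\bar r+tw)\,dt,\qquad
b(\theta)=G(\theta,r,\varepsilon)+G(\pi-\theta,\bar r,\varepsilon).
$$

Let $E(\theta)=\exp(-\int_0^\theta a)$, so that $(Ew)'=\varepsilon bE$. We have $w(\pi/2)=0$ and $w(-\pi/2)=r(-\pi/2)-r(3\pi/2)$. Integrating, we obtain

$$
E(-\tfrac\pi2)\,\big[\,r(\tfrac{3\pi}2)-r(-\tfrac\pi2)\,\big]=\varepsilon\,I(\rho,\varepsilon),
\qquad I(\rho,\varepsilon):=\int_{-\pi/2}^{\pi/2}bE\,d\theta. \tag{6}
$$

The left side vanishes for the periodic solutions $r_n$, so $I(r_n(0),\varepsilon_n)=0$. The function $I$ is continuous by Step 1. Therefore $I(\rho_0,0)=0$.

### Step 3. The integral $I(\rho_0,0)$ equals $2N(\rho_0)$

At $(\rho,\varepsilon)=(\rho_0,0)$ we have $r=\bar r=f_{\rho_0}(u)$. Thus $a=F_r$, and $b$ is twice the part of $G$ that is even in $v$:

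$$
b=\frac{2r\,(v^2rBC_1-AD_0)}{\Delta^2}=2v^2M_{\rho_0}(u).
$$

By the quotient rule and $u^2+v^2=1$,

$$
\partial_r\,\frac{A+urB}{\Delta}=\frac{r(A_rB-AB_r)-AB}{\Delta^2}.
$$

Also $(A+urB)\Delta=uv^2r^2B^2+(1-2u^2)rAB-uA^2$. These two formulas give the first line below, and squaring $\Delta$ gives the second:

$$
\begin{aligned}
v\Delta^2F_r&=v^2r^2(A_rB-AB_r)+uv^4r^2B^2-2u^2v^2rAB-uv^2A^2,\\
u\Delta^2&=uv^4r^2B^2-2u^2v^2rAB+u^3A^2 .
\end{aligned}
$$

The sum of the right sides is $S$. Hence $a=vL_{\rho_0}(u)-\tan\theta$ for $|\theta|<\pi/2$. Since $du=v\,d\theta$, it follows that

$$
E=\frac1v\exp\Big(-\int_0^uL_{\rho_0}\Big),\qquad
bE\,d\theta=2M_{\rho_0}(u)\exp\Big(-\int_0^uL_{\rho_0}\Big)\,du .
$$

As $bE$ is continuous on $[-\pi/2,\pi/2]$, the integral defining $N(\rho_0)$ converges absolutely. Moreover $2N(\rho_0)=I(\rho_0,0)=0$. ∎

## 3. The converse

Identity (6) holds for all nearby solutions, periodic or not. The usual bifurcation argument therefore applies to $N$.

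**Corollary 2.** *The admissible values form an open set, on which $N$ is analytic. Let $\rho_0$ be a zero of $N$ of finite multiplicity $m$. Then there is an interval $J$ around $\rho_0$ such that, for all small $\varepsilon\ne0$:*

1. *at most $m$ periodic orbits of (1) meet $J\times\{0\}$;*
2. *if $m$ is odd, at least one limit cycle meets $J\times\{0\}$;*
3. *if $m=1$, this limit cycle is unique and hyperbolic, and it tends to $r=f_{\rho_0}(\sin\theta)$ as $\varepsilon\to0$.*

*Proof.* Take $\rho$ near an admissible value, and first let $\varepsilon=0$. Then (5) and $w(\pi/2)=0$ give $w\equiv0$. So $r$ is periodic and is a function of $\sin\theta$. By (3), this function solves (2) on $(-1,1)$, and by continuity on $[-1,1]$. Thus $\rho$ is admissible, and Step 3 gives $I(\rho,0)=2N(\rho)$. The function $I$ is analytic, because solutions of (3) depend analytically on $(\rho,\varepsilon)$. Hence so is $N$.

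A closed planar orbit meets a transversal segment at most once. So the orbit through $(\rho,0)$ is closed exactly when $r(3\pi/2)=r(-\pi/2)$. For $\varepsilon\neq0$, this is equivalent to $I(\rho,\varepsilon)=0$ by (6).

Choose a small compact interval $J$ around $\rho_0$ on which $N^{(m)}\ne0$ and $\rho_0$ is the only zero of $N$. For small $\varepsilon$ we have $\partial_\rho^mI\ne0$ on $J$, and Rolle's theorem gives the first claim.

If $m$ is odd, then $I(\cdot,\varepsilon)$ has opposite signs at the ends of $J$. It therefore has an interior zero, which is isolated by the first claim.

If $m=1$, this zero is unique and simple, and it tends to $\rho_0$ with $\varepsilon\to0$. By (6), it is also a simple zero of the displacement $r(3\pi/2)-r(-\pi/2)$. Since $\rho\mapsto r(-\pi/2)$ is a local diffeomorphism, the cycle is hyperbolic. ∎

## 4. Symmetric limit cycles are algebraic

Theorem 1.1 of [1] states that star-like reversible limit cycles of polynomial systems are algebraic. After a rigid motion, a reversible cycle is invariant under $\sigma(x,y)=(-x,y)$. This invariance alone is enough.

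**Theorem 3.** *Let $\gamma$ be a limit cycle of a polynomial vector field $Z=(X,Y)$ of degree $n$, and suppose that $\sigma(\gamma)=\gamma$ as a set. Then*

$$P(x,y)=X(-x,y)\,Y(x,y)+X(x,y)\,Y(-x,y)$$

*is a nonzero polynomial of degree at most $2n$ that vanishes on $\gamma$.*

*Proof.* The orbits of $Z^*(x,y)=(X(-x,y),-Y(-x,y))$ are the mirror images of the orbits of $Z$. Both fields are therefore tangent to $\gamma$, so $P=\det(Z^*,Z)$ vanishes on $\gamma$.

Suppose that $P\equiv0$. On a small symmetric neighborhood $U$ of $\gamma$, the fields $Z$ and $Z^*$ are then nonzero and parallel. Hence $\sigma$ maps orbit arcs of $Z$ in $U$ to orbit arcs of $Z$.

The simple closed curve $\gamma$ has points on both sides of the axis $x=0$, so it meets the axis at least twice. Each intersection is transversal. Otherwise $\gamma$ would locally be a graph $x=h(y)$, and symmetry would give $h=-h$. The analytic function $x(t)$ would then vanish on an interval, and hence identically, which is impossible.

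So $\gamma$ contains an arc that runs through $x>0$ between two transversal intersections with the axis. Every orbit that starts on the axis near the initial point of this arc contains a nearby arc $\alpha\subset U$ of the same kind. The orbit arcs $\alpha$ and $\sigma(\alpha)$ have the same endpoints and lie on opposite sides of the axis, so together they form a closed orbit. These closed orbits accumulate on $\gamma$, which contradicts the fact that $\gamma$ is a limit cycle. ∎

For example, the system $\dot x=-y(1+xy)$, $\dot y=y+x^3-2y^3$ has $P=2y^2(x^4+2y^2-1)$. The last factor defines the limit cycle found in [1, Section 4].

## 5. The decomposition and the heteroclinic orbit

For completeness we also recover Theorems 2.4, 2.6 and 2.7 of [1]. In the first, we obtain analyticity in place of smoothness. The argument is the elementary analytic case of Whitney's theorem on even functions [5].

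**Proposition 4.** *Every real analytic $2\pi$-periodic function can be written as $r(\theta)=f(\sin\theta)+g(\sin\theta)\cos\theta$, with $f$ and $g$ analytic near $[-1,1]$ and uniquely determined on $[-1,1]$.*

*Proof.* Evaluating at $\theta$ and at $\pi-\theta$ forces

$$
f(\sin\theta)=\frac{r(\theta)+r(\pi-\theta)}2,\qquad
g(\sin\theta)=\frac{r(\theta)-r(\pi-\theta)}{2\cos\theta}.
$$

Both right sides are analytic, because the second numerator vanishes at the simple zeros of $\cos\theta$. Both are $2\pi$-periodic and invariant under $\theta\mapsto\pi-\theta$. So they define functions of $u\in[-1,1]$, analytic in the interior.

At $\theta=\pm\pi/2+t$, the right sides are even in $t$, hence analytic in $t^2$. By the inverse function theorem, $t^2$ is an analytic function of $u=\pm(1-t^2/2+\cdots)$ near $u=\pm1$. So $f$ and $g$ extend analytically across both endpoints. ∎

Replacing $\theta$ by $\pi/2-\theta$ gives the version with sine and cosine exchanged.

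Now take a polynomial vector field that vanishes at the origin. Its polar form $\dot r=R$, $\dot\theta=T$ is polynomial in $r,u,v$. Substituting $r=f+vg$, write $R=R_0+vR_1$ and $T=T_0+vT_1$, with $R_i,T_i$ polynomials in $(f,g,u)$.

Let $r(\theta)$ be a $2\pi$-periodic solution on which $T\neq0$, and decompose it by Proposition 4. The equation $Tr'=R$, taken at $\theta$ and at $\pi-\theta$, reads

$$(T_0\pm vT_1)(v^2g'-ug\pm vf')=R_0\pm vR_1 .$$

Adding and subtracting gives the system of [1, Theorem 2.6]:

$$
T_0(v^2g'-ug)+v^2T_1f'=R_0,\qquad T_1(v^2g'-ug)+T_0f'=R_1 .
$$

Regard this as a linear system for $v^2g'-ug$ and $f'$. Its determinant $K=T_0^2-v^2T_1^2$ is the product of the values of $T$ at two points of the orbit, so $K>0$ for $u\in[-1,1]$. Solving the system and introducing a new time $\tau$, we get

$$
\frac{df}{d\tau}=v^2(T_0R_1-T_1R_0),\qquad
\frac{dg}{d\tau}=T_0R_0-v^2T_1R_1+ugK,\qquad
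\frac{du}{d\tau}=v^2K .
$$

This system is polynomial, since $v^2=1-u^2$. As $\tau$ runs over $\mathbb R$, $u$ increases from $-1$ to $1$. The solution therefore converges to $(f(\pm1),g(\pm1),\pm1)$ as $\tau\to\pm\infty$, and these limits must be equilibria. This is the heteroclinic orbit of [1, Theorem 2.7].
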